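\documentclass[onecolumn,journal]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title{Riemann-Roch Bases over Kummer Extensions\\ from a Single Residue}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hu and Yang found a monomial basis for the Riemann-Roch space of any divisor supported on the ramified places of a Kummer extension $y^m=f(x)^{\lambda}$. We give a short proof of their theorem. If the monomials missed a valuation, some differential would have a simple pole and no other, which the residue theorem forbids. The proof needs no lattice point count, no Riemann-Roch theorem and no decomposition of the space. We then recover the Weierstrass semigroups, the pure gaps and the floor. The semigroup formula turns out to have exceptions when $q+1$ places over $\Fq$ are involved, and we list them all.
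\end{abstract}

\begin{IEEEkeywords}
Algebraic geometric codes, Kummer extension, Riemann-Roch space, residue theorem, Weierstrass semigroup.
\end{IEEEkeywords}

\section{Introduction}

\IEEEPARstart{A}{n} algebraic geometric code, in the sense of Goppa~\cite{Goppa}, is obtained by evaluating the functions of a Riemann-Roch space $\cL(G)$ at rational places. A basis of $\cL(G)$ therefore yields a generator matrix. It also gives access to invariants that improve the designed distance, such as the pure gaps of Homma and Kim~\cite{HK} and of Carvalho and Torres~\cite{CT}, and the floor of Maharaj, Matthews and Pirsic~\cite{MMP}.

For Kummer extensions $y^m=f(x)^{\lambda}$, Masuda, Quoos and Sep\'ulveda~\cite{MQS} treated one and two places. Hu and Yang~\cite{HY} extended the Hermitian bases of~\cite{MMP} to all divisors supported on the ramified places. This basis theorem~\cite[Theorem 5]{HY} is the source of their results on semigroups, pure gaps and floors. We know of three routes to it.
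\begin{itemize}
\item Hu and Yang count the monomials, by three lemmas on lattice points and a final change of variables, and compare the count with the Riemann-Roch theorem.
\item The shortest route starts from Maharaj's decomposition of $\cL(G)$ into $m$ Riemann-Roch spaces of the projective line~\cite[Theorem 2.2]{Maharaj}, which is the standard tool in later work~\cite{BMMQ,ZZ}. One adjoins the $m$-th roots of unity, proves the decomposition, computes the $m$ divisors on the line, and assembles bases of their spaces into the required monomials.
\item Ten\'orio and Tizziotti~\cite{TT} obtain such bases, when $q>\deg f$, from the theory of generalized Weierstrass semigroups. They exhibit the absolute maximal elements by means of a canonical divisor, and show by induction on the number of places that there are no others.
\end{itemize}

In this paper we prove the basis theorem directly, under its original hypotheses. Given $h\in\cL(G)$, we divide $h$ by the monomial that has the same valuation at $P_1$, the zero of $x-\alpha_1$, and multiply by $dx/(x-\alpha_1)$. If that monomial were outside $\cL(G)$, the product would have one simple pole and no other. So the monomial lies in $\cL(G)$ and can be used to cancel the leading term of $h$. This is the entire argument. It involves neither the genus nor the Galois group, and it treats all divisors in the same way.

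The monomials, and the observation that their valuations at $P_1$ are distinct, are due to Hu and Yang. Excluding a valuation by means of a differential is a classical device. Its closest use is in~\cite[Section 4]{TT}, where particular divisors are shown by duality to be discrepancies in the sense of Duursma and Park. Our contribution is to apply one fixed differential to the quotient above, which makes the counting, the decomposition and the induction unnecessary.

Section~\ref{sec:pre} fixes notation and recalls two facts on differentials. Section~\ref{sec:bases} proves the basis theorem. Section~\ref{sec:semi} derives the semigroups and pure gaps, with a correction to~\cite[Theorem 12]{HY} in a boundary case. Section~\ref{sec:floor} treats the floor, and Section~\ref{sec:ex} contains two examples. Statements of~\cite{HY} are quoted from the 2016 preprint, and none of them is used in our proofs.

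\section{Preliminaries on function fields}\label{sec:pre}

Let $F/\Fq$ be a function field of characteristic $p$. We write $v_P$ for the valuation at a place $P$, and $(h)$ and $(h)_\infty$ for the divisor and the pole divisor of $h\in F^*$. For a divisor $G$, the space
\[
\cL(G)=\{h\in F^*\mid (h)+G\geqslant 0\}\cup\{0\}
\]
has dimension $\ell(G)$.

Differentiating a Laurent expansion term by term shows that, for $u\in F^*$,
\begin{equation}\label{eq:du}
v_P(du)\geqslant 0\ \text{ if } v_P(u)\geqslant 0,
\qquad
v_P(du)=v_P(u)-1\ \text{ if } p\nmid v_P(u).
\end{equation}

\begin{thm}[Residue theorem, {\cite[Corollary 4.3.3]{Sti}}]\label{thm:res}
On a function field over an algebraically closed field, the residues of a differential add up to zero.
\end{thm}

A simple pole has nonzero residue. Passing to $\overline{\mathbb{F}}_q$ preserves valuations and does not split a rational place. Hence \emph{no differential of $F$ has a simple pole at a rational place and is regular at all other places.}

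Let $Q_1,\dots,Q_l$ be distinct rational places, and attach to $(s_1,\dots,s_l)\in\mathbb{N}_0^l$ the divisor $G=\sum s_jQ_j$. The tuple belongs to the Weierstrass semigroup $H(Q_1,\dots,Q_l)$ if $G=(h)_\infty$ for some $h\in F^*$. It belongs to the pure gap set $G_0(Q_1,\dots,Q_l)$ if all $s_j$ are positive and $\ell(G)=\ell(G-Q_j)$ for every $j$.

\section{Monomial bases over Kummer extensions}\label{sec:bases}

From now on $F=\Fq(x,y)$ is given by
\[
y^m=f(x)^{\lambda},\qquad f(x)=\prod_{\mu=1}^{r}(x-\alpha_\mu),
\]
where $\alpha_1,\dots,\alpha_r\in\Fq$ are distinct, $m\geqslant2$, $p\nmid m$ and $\gcd(m,r\lambda)=1$. Choose integers $A,B$ with $A\lambda+Bm=1$ and put $z=y^Af(x)^B$, so that $z^m=f(x)$.

\begin{prop}\label{prop:div}
The zeros of $x-\alpha_1,\dots,x-\alpha_r$ and the pole of $x$ are totally ramified in $F/\Fq(x)$. Let $P_1,\dots,P_r,P_\infty$ be the rational places of $F$ above them.
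\begin{enumerate}
\item We have $(x-\alpha_\mu)=mP_\mu-mP_\infty$ and $(z)=P_1+\dots+P_r-rP_\infty$.
\item The differential $\eta=dx/(x-\alpha_1)$ has valuation $-1$ at $P_1$ and $P_\infty$, has valuation $m-1$ at $P_2,\dots,P_r$, and is regular elsewhere.
\end{enumerate}
\end{prop}

\begin{proof}
At each of these places of $\Fq(x)$ the valuation of $f=z^m$ is prime to $m$. This forces ramification index $m$ and gives 1). Since $dx=d(x-\alpha_\mu)$, it follows from~\eqref{eq:du} that $dx$ has valuation $m-1$ at each $P_\mu$ and $-m-1$ at $P_\infty$, and is regular elsewhere. This gives 2).
\end{proof}

Fix arbitrary integers $s_1,\dots,s_r,t$ and let $G=\sum_{\mu=1}^r s_\mu P_\mu+tP_\infty$. Following~\cite{HY}, put
\[
E_{i,j_2,\dots,j_r}=z^i\prod_{\mu=2}^r(x-\alpha_\mu)^{j_\mu},
\]
and let $\Omega_{s_1,\dots,s_r,t}$ be the set of $(i,j_2,\dots,j_r)\in\mathbb{Z}^r$ such that
\[
i+s_1\geqslant0,\qquad
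0\leqslant i+mj_\mu+s_\mu<m\quad(2\leqslant\mu\leqslant r),\qquad
ri+m(j_2+\dots+j_r)\leqslant t.
\]
For any $i\in\mathbb{Z}$, the middle conditions say that $j_\mu=\lceil(-i-s_\mu)/m\rceil$. With these exponents we abbreviate
\[
E_i=E_{i,j_2,\dots,j_r},\qquad w(i)=ri+m(j_2+\dots+j_r).
\]
The first coordinate then identifies $\Omega_{s_1,\dots,s_r,t}$ with
\[
I=\{i\in\mathbb{Z}\mid i\geqslant -s_1,\ w(i)\leqslant t\}.
\]
By Proposition~\ref{prop:div},
\begin{equation}\label{eq:val}
v_{P_1}(E_i)=i,\qquad
0\leqslant v_{P_\mu}(E_i)+s_\mu\leqslant m-1\quad(2\leqslant\mu\leqslant r),\qquad
v_{P_\infty}(E_i)=-w(i),
\end{equation}
and $E_i$ has no zero or pole at any other place. In particular $E_i\in\cL(G)$ for $i\in I$.

The next lemma takes the place of the lattice point count. We prove it right after the theorem.

\begin{lem}\label{lem:key}
If $h\in\cL(G)$ is nonzero, then $v_{P_1}(h)\in I$.
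\end{lem}

\begin{thm}[{\cite[Theorem 5]{HY}}]\label{thm:main}
The functions $E_{i,j_2,\dots,j_r}$ with $(i,j_2,\dots,j_r)\in\Omega_{s_1,\dots,s_r,t}$ form a basis of $\cL(G)$. In particular, $\ell(G)=\#\Omega_{s_1,\dots,s_r,t}$.
\end{thm}

\begin{proof}
The $E_i$ with $i\in I$ lie in $\cL(G)$. They are linearly independent because their valuations at $P_1$ are distinct. Suppose that their span $V$ is smaller than $\cL(G)$. Nonzero elements of $\cL(G)$ have valuation at most $\deg G-s_1$ at $P_1$, so we may choose $h\in\cL(G)\setminus V$ with $i=v_{P_1}(h)$ maximal. By Lemma~\ref{lem:key}, $E_i\in V$. Since $P_1$ is rational, there is $c\in\Fq$ with $v_{P_1}(h-cE_i)>i$. But $h-cE_i\in\cL(G)\setminus V$, contrary to the choice of $h$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
Let $i=v_{P_1}(h)$, so that $i\geqslant-s_1$, and suppose that $w(i)>t$. From $h\in\cL(G)$, \eqref{eq:val} and Proposition~\ref{prop:div} we read off the following valuations.
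\[
\begin{array}{c|cccc}
 & P_1 & P_2,\dots,P_r & P_\infty & \text{other places}\\ \hline
h/E_i & 0 & \geqslant-(m-1) & \geqslant w(i)-t\geqslant1 & \geqslant0\\
\eta & -1 & m-1 & -1 & \geqslant0
\end{array}
\]
Adding the rows, we see that $(h/E_i)\,\eta$ has a simple pole at $P_1$ and no other pole. This contradicts Theorem~\ref{thm:res}.
\end{proof}

The proof of the basis theorem is now complete.

\begin{rem}
Very little of the residue theorem is needed, and a trace can replace it. Work over $\overline{\mathbb{F}}_q$, and let $T\in\overline{\mathbb{F}}_q(x)$ be the sum of the $m$ conjugates of $u=h/E_i$. The Galois group fixes $P_1,\dots,P_r,P_\infty$, so $T$ obeys the lower bounds in the first row of the table. Its valuations at the $P_\mu$ are multiples of $m$. Thus $T$ has no pole and vanishes at $P_\infty$, so $T=0$. Yet $T(P_1)=m\,u(P_1)\neq0$.
\end{rem}

The count on which the original proof rests~\cite[Lemma 4]{HY} now follows from Theorem~\ref{thm:main} and the Riemann-Roch theorem, and in a larger range.

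\begin{cor}
Let $g=(r-1)(m-1)/2$ be the genus of $F$. If $\deg G\geqslant2g-1$, then $\#\Omega_{s_1,\dots,s_r,t}=1-g+\deg G$.
\end{cor}

\section{Weierstrass semigroups and pure gaps}\label{sec:semi}

Replacing $i$ by $i+m$ lowers each $j_\mu$ by one. As $z^m=f(x)$, we get
\begin{equation}\label{eq:shift}
E_{i+m}=(x-\alpha_1)E_i,\qquad w(i+m)=w(i)+m,\qquad w(i)\equiv ri\pmod m.
\end{equation}
Since $\gcd(r,m)=1$, the map $w$ is a bijection of $\mathbb{Z}$. Fix integers $a,b$ with $ar+bm=1$ and consider the inequalities
\begin{align}
m\sum_{\mu\neq j}\left\lceil\frac{s_j-s_\mu}{m}\right\rceil
&\leqslant t+rs_j \qquad(1\leqslant j\leqslant r), \tag{$C_j$}\\
m\sum_{\mu\neq1}\left\lceil\frac{-at-s_\mu}{m}\right\rceil
&\leqslant s_1+(a+bm)t, \tag{$C_\infty$}
\end{align}
where $\mu$ runs through $1,\dots,r$.

\begin{lem}\label{lem:jump}
For $j\in\{1,\dots,r,\infty\}$, we have $\ell(G)\neq\ell(G-P_j)$ if and only if $(C_j)$ holds.
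\end{lem}

\begin{proof}
We use $\ell(G)=\#I$ and the fact that $w$ depends on neither $s_1$ nor $t$. Lowering $s_1$ by one shrinks $I$ exactly when $w(-s_1)\leqslant t$, which is $(C_1)$. Renumbering the roots of $f$ gives the cases $j=2,\dots,r$.

Lowering $t$ by one shrinks $I$ exactly when $w^{-1}(t)\geqslant-s_1$. Since $w(at)\equiv t\pmod m$, we obtain from~\eqref{eq:shift} that
\[
w^{-1}(t)=at+t-w(at)=(a+bm)t-m\sum_{\mu\neq1}\left\lceil\frac{-at-s_\mu}{m}\right\rceil .
\]
So this condition is $(C_\infty)$.
\end{proof}

Call $G$ \emph{exceptional} if $r=q$ and $G=s(P_1+\dots+P_r)+(m-rs)P_\infty$ for an integer $s$ with $0<s<m/r$.

\begin{thm}\label{thm:semi}
Let $0\leqslant l\leqslant r$ and set $s_\mu=0$ for $\mu>l$. In 1) and 3), assume $l\geqslant1$ and set $t=0$.
\begin{enumerate}
\item $H(P_1,\dots,P_l)$ consists of the tuples in $\mathbb{N}_0^l$ that satisfy $(C_1),\dots,(C_l)$.
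\item $H(P_1,\dots,P_l,P_\infty)$ consists of the tuples in $\mathbb{N}_0^{l+1}$ that satisfy $(C_1),\dots,(C_l),(C_\infty)$ and for which $G$ is not exceptional.
\item $G_0(P_1,\dots,P_l)$ consists of the tuples in $\mathbb{N}^l$ that satisfy none of $(C_1),\dots,(C_l)$.
\item $G_0(P_1,\dots,P_l,P_\infty)$ consists of the tuples in $\mathbb{N}^{l+1}$ that satisfy none of $(C_1),\dots,(C_l),(C_\infty)$.
\end{enumerate}
\end{thm}

\begin{proof}
Parts 3) and 4) are immediate from Lemma~\ref{lem:jump}.

For 1) and 2), let $G\geqslant0$. If $P_j$ is outside the support of $G$, then $1\in\cL(G)\setminus\cL(G-P_j)$, so $(C_j)$ holds automatically. If $P_j$ is in the support and $G=(h)_\infty$, then $h\in\cL(G)\setminus\cL(G-P_j)$, so $(C_j)$ holds again. We may therefore assume all $r+1$ inequalities, and must show that $G$ is a pole divisor if and only if it is not exceptional.

Let $J=\{i\in I\mid i<m-s_1\}$ and $d_i=\lfloor(t-w(i))/m\rfloor$. By Theorem~\ref{thm:main} and~\eqref{eq:shift}, the elements of $\cL(G)$ are the sums
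\[
h=\sum_{i\in J}p_i(x)E_i,\qquad p_i\in\Fq[x],\quad\deg p_i\leqslant d_i .
\]
For $i\in J$, the middle bounds in~\eqref{eq:val} also hold for $\mu=1$. A nonzero term $p_iE_i$ has valuation congruent to $i$ at each $P_j$ with $j\leqslant r$, and to $-ri$ at $P_\infty$, modulo $m$. The elements of $J$ are pairwise incongruent, so different terms have different valuations at these places. Consequently:
\begin{itemize}
\item[(a)] $v_{P_j}(h)=-s_j$ if and only if $p_i(\alpha_j)\neq0$, where $i\in J$ is the index with $i\equiv-s_j\pmod m$;
\item[(b)] $v_{P_\infty}(h)=-t$ if and only if $\deg p_k=d_k$, where $k\in J$ is the index with $w(k)\equiv t\pmod m$.
\end{itemize}
These indices exist because, by Lemma~\ref{lem:jump}, each of the valuations is attained in $\cL(G)$.

If $t=0$, taking all $p_i=1$ gives $(h)_\infty=G$. Let $t>0$. Taking $p_i=1$ for $i\neq k$, we see that $G$ is a pole divisor exactly when some polynomial of degree $d_k$ has no root in
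\[
R=\{\alpha_j\mid s_j>0,\ s_j\equiv-k \!\!\pmod m\}.
\]
For $d_k=0$ take $1$, and for $d_k\geqslant2$ take an irreducible polynomial. For $d_k=1$, a suitable polynomial exists if and only if $R\neq\Fq$. Thus $G$ fails to be a pole divisor precisely when $t>0$, $d_k=1$ and $R=\Fq$.

In that case $r=q$ and $(E_k)+G=mP_\infty$, so $\deg G=m$. The $s_j$ are then positive, less than $m$ and congruent modulo $m$. Hence they are equal, and $G$ is exceptional. Conversely, if $G$ is exceptional, then $t>0$ and $w(-s)=-rs=t-m$, so $k=-s$, $d_k=1$ and $R=\Fq$.
\end{proof}

\begin{rem}
For $l\geqslant1$, collecting the terms with $\mu>l$ in $(C_j)$ and $(C_\infty)$ gives the inequalities of~\cite[Theorem 12]{HY}. That statement omits the exception in part 2). The omission matters, since exceptional divisors satisfy all the inequalities. They occur only when $l=r=q<m$. The usual dimension criterion for membership in a Weierstrass semigroup is known to require at most $q$ places (see~\cite{CT} and~\cite[Section 2]{ZZ}), and here there are $q+1$.
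\end{rem}

\section{The floor of a divisor}\label{sec:floor}

When $\ell(G)>0$, the floor $\lfloor G\rfloor$ is the divisor of least degree that has the same Riemann-Roch space as $G$~\cite{MMP}. It can be read off from the basis by the argument of~\cite{MMP}, which we recall.

\begin{thm}[{\cite[Theorem 18]{HY}}]\label{thm:floor}
If $\ell(G)>0$, then $\lfloor G\rfloor=\sum_{\mu=1}^r s'_\mu P_\mu+t'P_\infty$, where
\[
s'_1=\max_{i\in I}(-i),\qquad
s'_\mu=\max_{i\in I}(-i-mj_\mu)\quad(2\leqslant\mu\leqslant r),\qquad
t'=\max_{i\in I}w(i).
\]
\end{thm}

\begin{proof}
The stated divisor $G'$ is the least divisor with $G'\geqslant-(E_i)$ for all $i\in I$. By Theorem~\ref{thm:main}, a divisor $D$ therefore satisfies $\cL(D)\supseteq\cL(G)$ if and only if $D\geqslant G'$. Taking $D=G$ and $D=G'$ shows that $G'\leqslant G$ and $\cL(G')=\cL(G)$. Every other divisor with this space exceeds $G'$ and so has larger degree.
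\end{proof}

\section{Examples}\label{sec:ex}

\begin{example}
The $[254,228,\geqslant16]$ code of~\cite{HY} is built on the curve $y^9=x^4+x^2+x$ over $\mathbb{F}_{64}$ from the divisor $G=14P_1+P_2+4P_\infty$ and its floor. Here
\[
\begin{array}{c|rrrrrrrrr}
i&-14&-13&-12&-11&-10&-9&-8&-7&-6\\ \hline
w(i)&-2&2&6&10&5&-9&-5&-1&3
\end{array}
\]
and $w(i+9)=w(i)+9$. Hence $I=\{-14,-13,-9,-8,-7,-6,0,1\}$ and $\ell(G)=8$. No element of $I$ is congruent to $-1$ modulo $9$, so no basis function has a pole at $P_2$. Since $E_0=1$ and $w(1)=4$, Theorem~\ref{thm:floor} gives $\lfloor G\rfloor=14P_1+4P_\infty$, in agreement with~\cite{HY}.
\end{example}

\begin{example}
The smallest exceptional divisor is $G=P_1+P_2+P_\infty$ on the curve $y^3=x(x+1)$ over $\mathbb{F}_2$. With $z=y$ we find $I=\{-1,0,2\}$, so $\cL(G)$ consists of the functions $c+(c_0+c_1x)/y$. Poles at $P_1$, $P_2$ and $P_\infty$ require $c_0\neq0$, $c_0+c_1\neq0$ and $c_1\neq0$, respectively. Over $\mathbb{F}_2$ each condition can be met, but not all three together. Thus $(1,1,1)$ satisfies $(C_1)$, $(C_2)$ and $(C_\infty)$ but does not belong to $H(P_1,P_2,P_\infty)$.
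\end{example}

\end{document}
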